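\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\hgt}{\textup{ht}}
\newcommand{\ord}{\textup{ord}}
\newcommand{\diag}{\textup{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Flag-transitive affine planes]{Finite flag-transitive affine planes with a large kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spread, affine plane, flag-transitive, planar function, Dickson matrix, height.}

\begin{abstract}
The known characterizations of solvable flag-transitive affine planes assume a gcd condition on the order of the plane. It guarantees a linear cyclic group with at most two orbits on the line at infinity, and it is an open problem whether it can be dropped. We show that it can be dropped, in every characteristic, for planes of dimension $n$ over a kernel of order $q\ge(68n)^7$. If $q$ is even or $n$ is odd, it suffices that $q\ge 768d^6$, where $d$ is the gcd in question. We deduce that in each dimension all but finitely many non-Desarguesian flag-transitive affine planes of odd order belong to the Kantor-Suetake family.
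\end{abstract}

\maketitle

\section{Introduction}

A {\it spread} of a vector space $V$ of dimension $2n$ over $\F_q$ is a set $\cS$ of $q^n+1$ subspaces of dimension $n$, called {\it components}, any two of which meet trivially. The cosets of the components are the lines of a translation plane on $V$. The additive maps that send every component into itself form a field, the {\it kernel}. We always take $\F_q$ to be the whole kernel, write $q=p^e$ with $p$ prime, and call $n$ the {\it dimension} of the plane. The stabilizer of $\cS$ in $\Gamma L(V)$ is denoted by $\Aut(\cS)$.

By a theorem of Wagner \cite{wagner}, a finite flag-transitive affine plane comes from a spread on which $\Aut(\cS)$ is transitive. Apart from the Desarguesian planes, the L\"uneburg planes and two planes of orders $9$ and $27$, one may take $V=\F_{q^{2n}}$ and $\Aut(\cS)\le\Gamma L(1,q^{2n})$, see \cite{ls,foulser,liebeck}. The known examples of this kind in odd order form the Kantor-Suetake family \cite{kantor_odd,ks,suetake}, and those in even order are due to Kantor and Williams \cite{kw}.

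Such a spread has {\it type $\cC$} or {\it type $\cH$} if the multiplications in $\Aut(\cS)$ have one or two orbits on it respectively. Put
\[
d=\gcd\Big(\frac{q^n+1}{2},ne\Big)\ \text{ if $q$ is odd},\qquad d=\gcd(q^n+1,ne)\ \text{ if $q$ is even}.
\]
When $d=1$, group theory alone forces one of the two types \cite{ebert_sur}. Whether the condition $d=1$ can be dropped is recorded as an open problem in \cite[Section 3]{feng}. It is a real restriction: for $n=3$ it fails whenever $q\equiv2\pmod 3$.

The published characterizations all start from one of the two types. In odd order, dimensions two and three were settled by Baker, Ebert and their coauthors \cite{be_last,be_2dim}. The closest work to ours is that of Feng \cite{feng}, who translated the problem into one on planar functions and permutation polynomials. He treated odd order and odd prime dimension $n$ for $q$ larger than an unspecified function of $n$, and even order for $n\le4$. For $n\ge5$ his proof uses Menichetti's classification of semifields of prime dimension, to which Nagy and Zhou \cite{nz} have since found noncommutative counterexamples. We do not use that classification.

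In this paper we replace the condition $d=1$ by the following one:
\begin{equation}\label{cond}
d=1\qquad\text{or}\qquad q\ge\begin{cases}768d^6&\text{if $q$ is even or $n$ is odd},\\ \max\{768d^6,\,4n^2d^2\}&\text{otherwise}.\end{cases}
\end{equation}
Under \eqref{cond} we prove that the spread has type $\cC$ if $q$ is even (Theorem \ref{thm_even}), and that it is a Kantor-Suetake spread, hence of type $\cC$ or $\cH$, if $q$ is odd (Theorem \ref{thm_odd}). The dimension is arbitrary. Condition \eqref{cond} holds for every $q\ge(68n)^7$, so in each dimension the open problem is solved for all but finitely many kernels. We do not settle it for the remaining small kernels.

In Section 3 we show that certain polynomials vanish at a $d$-th power of norm one, under a bound on $q$ that does not involve $n$. In Section 4 we apply this to the determinant that detects whether one component meets a multiple of another. This settles the even order case, and in odd order it attaches a planar function to each component. We determine these planar functions in Section 5, and in Section 6 we show how the corresponding components fit together.

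\section{Preliminaries}

Throughout, $n\ge2$, $F=\F_{q^n}$, $E=\F_{q^{2n}}$, and $k$ is an algebraic closure of $E$. For $z\in E$ we write $\bar z=z^{q^n}$ and $N(z)=z\bar z$. We put $U=\{u\in E:\,N(u)=1\}$, $U^d=\{u^d:\,u\in U\}$, $\Z_n=\Z/n\Z$ and $\theta_j=(q^j-1)/(q-1)$. Recall that a square Moore matrix $(b_j^{q^i})$ is invertible if and only if the $b_j$ are linearly independent over $\F_q$.

\begin{thm}[\cite{ls,liebeck}]\label{thm_ls}
Let $\Pi$ be a non-Desarguesian flag-transitive affine plane of order $p^m$, other than a L\"uneburg plane, the nearfield plane of order $9$ and the Hering plane of order $27$. Then $\Pi$ comes from a spread of $(\F_{p^{2m}},+)$ on which a subgroup of $\Gamma L(1,p^{2m})$ is transitive.
\end{thm}

Here the kernel acts by field multiplications. Indeed, $m\ge2$ and $p^m\ne8$, so $p^{2m}-1$ has a primitive prime divisor $r$. We have $r>2m$ and $r\mid p^m+1$. An element of order $r$ in the transitive group is a multiplication that generates the whole field. It normalizes the kernel and therefore centralizes it, as $r>m$.

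We call $\cS$ a {\it transitive spread of $E$} if it has kernel $\F_q$ and $G=\Aut(\cS)\cap\Gamma L(1,q^{2n})$ is transitive on it. We put $T=G\cap E^*$. No component is a vector space over a subfield larger than $\F_q$, since otherwise all of them would be.

\begin{lemma}\label{lemma_group}
The integer $d$ is odd. For a transitive spread $\cS$ of $E$ we have $U^d\le T$. If $U\le T$, then $\cS$ has type $\cC$ for even $q$, and type $\cC$ or $\cH$ for odd $q$.
\end{lemma}
\begin{proof}
If $q$ is odd and $ne$ is even, then $q^n+1\equiv2\pmod4$. Hence $d$ is odd and $\gcd(q^n+1,2ne)=d\cdot\gcd(2,q-1)$. The number $t$ of $T$-orbits on $\cS$ divides both $q^n+1$ and $|G:T|$, and $|G:T|$ divides $2ne$. The stabilizer in $T$ of a component is $\F_q^*$, so $|T|=(q-1)(q^n+1)/t$ is a multiple of $(q^n+1)/d$. The last claim follows from $U\cap\F_q^*=\{\pm1\}$.
\end{proof}

We shall need two classical results on finite fields.

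\begin{thm}[Katz \cite{katz}]\label{thm_katz}
If $\lambda$ has degree $m\ge2$ over $\F_q$ and $\chi$ is a nontrivial character of $\F_q(\lambda)^*$, then $|\sum_{a\in\F_q}\chi(a+\lambda)|\le(m-1)\sqrt q$.
\end{thm}

\begin{thm}[Carlitz \cite{carlitz}]\label{thm_carlitz}
For odd $q$, an additive permutation of $F$ that maps squares to squares has the form $z\mapsto cz^{p^j}$.
\end{thm}

We also use heights over $K=k(X)$. For each place $v$ of a finite extension $K'$ of $K$, normalize the valuation as $v=\ord_v/[K':K]$. Then $\sum_vv(a)=0$ for $a\ne0$, and the places above a point $\xi\in k$ satisfy $\sum v(X-\xi)=1$. Write $r^+=\max(r,0)$ and $r^-=\max(-r,0)$. The height of $a\ne0$ is $\hgt(a)=\sum_vv(a)^+=\sum_vv(a)^-$, and $\hgt(0)=0$. For a nonzero polynomial $A$ over $K'$, let $v(A)$ be the least valuation of a coefficient and put $\hgt(A)=-\sum_vv(A)$. Heights do not depend on $K'$. By Gauss's lemma, the height of a polynomial in one variable is the sum of the heights of its roots.

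\section{Zeros of stable polynomials}

Let $Y_0,\dots,Y_{n-1}$ be indeterminates, and set $Y_{i+n}=Y_i^{-1}$. Let $\sigma$ be the automorphism of $k[Y_0^{\pm1},\dots,Y_{n-1}^{\pm1}]$ that raises coefficients to the $q$-th power and sends $Y_i$ to $Y_{i+1}$. We write $f\sim g$ if $f/g$ is a unit of this ring, and call $f$ {\it stable} if $f^\sigma\sim f$. For $u\in U$ we put $f(u)=f(u,u^q,\dots,u^{q^{n-1}})$.

Suppose that $f$ is a stable polynomial with nonzero constant term. Then $f$ has the same degree $D$ in every variable, and $Y_0^Df^\sigma$ is a scalar multiple of $f$. It follows that the monomials $Y_0^D$ and $Y_{n-1}^D$ occur in $f$.

The next lemma counts zeros by means of an auxiliary polynomial, as in Stepanov's method. Its proof is a function field version of the principle that the gcd of the coordinates of a point on a curve through the origin is proportional to its height, cf. \cite{abouzaid,bombieri}.

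\begin{lemma}\label{lemma_count}
Let $f$ be a stable polynomial with nonzero constant term and degree $D\ge2$ in each variable. Suppose that $C(x,y)=f(x,X^q,\dots,X^{q^{n-2}},y)$ is irreducible over the algebraic closure $\bar K$ of $K$. If $q\ge12D^6$, then $f$ has at least $q^{n-1}/(4D)$ zeros in $U$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_{n-1}$, so that $q^{n-1}>(q-1)\theta$. The polynomial $C(X,y)$ in $y$ has degree $D$, nonzero constant term and height at most $D\theta$. It therefore has a root $b\ne0$ with $\hgt(b)\le\theta$. Raising $C(X,b)=0$ to the $q$-th power and using stability, we get $C(b^{-q},X^{q^{n-1}})=0$. Put
\[
C_1(s,t)=C(X+s,b+t),\qquad s_0=b^{-q}-X,\qquad t_0=X^{q^{n-1}}-b.
\]
Then $C_1(0,0)=C_1(s_0,t_0)=0$, and
\[
\hgt(C_1)\le2D\theta,\qquad \hgt(s_0)\le q\theta+1=q^{n-1}+\theta,\qquad \hgt(t_0)\ge q^{n-1}-\theta.
\]
In particular $t_0\ne0$. Also $s_0\ne0$, because $b$ has degree at most $D<q$ over $K$.

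We first construct the auxiliary polynomial. Let $m=2D^2$, and let $\mathfrak m$ be the maximal ideal of $\bar K[s,t]/(s^m,t^m)$. Multiplication by $C_1$ maps $\mathfrak m^{m-1}$ into $\mathfrak m^m$, so its kernel has dimension at least $m$. As $D(2D-1)<m$, there is a nonzero $B(s,t)$ of degree less than $m$ in each variable such that the coefficient of $s^it^j$ in $BC_1$ vanishes for $i,j<m$, and also for $m\le i<m+D$, $m-2D<j<m$. Thus
\begin{equation}\label{eqn_aux}
BC_1=s^mA+t^mA^*,\qquad \deg_sA<D,\quad \deg_tA\le m-2D,\quad\deg_sA^*<m+D,
\end{equation}
where the coefficients of $A$ and $A^*$ are among those of $BC_1$. By Cramer's rule we can take $\hgt(B)\le(m^2-1)\hgt(C_1)$, and then $\hgt(BC_1)\le8D^5\theta$.

We have $A\ne0$, since otherwise $t^m$ would divide $B$. As $C_1$ is irreducible of degree $D$ in $s$, the resultant of $A$ and $C_1$ with respect to $s$ is a nonzero polynomial in $t$. Its height is at most $D\,\hgt(A)+D\,\hgt(C_1)\le9D^6\theta<\hgt(t_0)$. So $t_0$ is not a root of it, and $A(s_0,t_0)\ne0$.

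For a place $v$, put $\alpha=v(s_0)$, $\beta=v(t_0)$ and $\mu_v=\min(\alpha^+,\beta^+)$. We claim that
\[
v(A(s_0,t_0))\ge v(BC_1)-D\alpha^--(m-2D)\beta^-+m(\beta^+-\mu_v).
\]
If $\beta^+=\mu_v$, this follows from the degree bounds on $A$. Otherwise $\beta>\alpha^+=\mu_v$. Then the claim follows from $s_0^mA(s_0,t_0)=-t_0^mA^*(s_0,t_0)$ and $v(A^*(s_0,t_0))\ge v(BC_1)-(m+D)\alpha^-$. Summing over all places, we obtain
\[
m\sum_v\mu_v\ge2D\,\hgt(t_0)-D\,\hgt(s_0)-8D^5\theta\ge Dq^{n-1}-(3D+8D^5)\theta\ge\frac D2q^{n-1}.
\]

It remains to bound $\sum_v\mu_v$ by the number of zeros. Suppose that $\mu_v>0$. If $v(X)\ne0$, then both $v(b)$ and $v(b^{-q})$ have the sign of $v(X)$, which is absurd. So $X$ and $b$ are units at $v$. The identity $X^{q^n+1}-1=Xt_0^q-b^qs_0$ shows that $v$ lies above some $\xi\in U$ and that $\mu_v\le v(X-\xi)$. Reducing $C(X,b)=0$ at $v$ gives $f(\xi)=0$. This completes the proof.
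\end{proof}

\begin{lemma}\label{lemma_fibre}
Let $f$ be an irreducible stable polynomial with nonzero constant term and degree at most $2$ in each variable. As a polynomial in $Y_0,Y_{n-1}$ over $K_0=k(Y_1,\dots,Y_{n-2})$, it is absolutely irreducible.
\end{lemma}
\begin{proof}
The polynomial $f$ is separable in each variable. Otherwise $p=2$, and stability makes $f$ a polynomial in the $Y_i^2$, hence a square. By Gauss's lemma $f$ is irreducible over $K_0$. So if the claim fails, $f$ is a product of two conjugate factors of bidegree $(1,1)$ over a separable quadratic extension $K_1$ of $K_0$.

Regard $f$ as a quadratic in its $i$-th argument, and let $L_i$ be the quadratic extension of $k(Y_0,\dots,Y_{n-1})$ generated by its roots. Both $L_0$ and $L_{n-1}$ are generated by $K_1$. Since $\sigma$ permutes the $L_i$ cyclically, they are all equal to one field $L$. A prime divisor of $(\bP^1)^n$ that ramifies in $L_i$ is pulled back from the factors other than the $i$-th. No divisor has this property for every $i$, so $L$ is unramified in codimension one. This contradicts the purity of the branch locus and the simple connectedness of $(\bP^1)^n$.
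\end{proof}

\begin{lemma}\label{lemma_powers}
Let $f$ be as in Lemma \ref{lemma_fibre}, and let $d>1$ be any odd divisor of $q^n+1$. If $q\ge768d^6$, then $f$ has more than two zeros in $U^d$.
\end{lemma}
\begin{proof}
We first show that $C_0(x,y)=f(x,X^{dq},\dots,X^{dq^{n-2}},y)$ is absolutely irreducible. The reducible forms of bidegree $(1,1)$ form a quadric. Those of bidegree $(2,2)$ form the union of two images of $\bP^1\times\bP^5$ and one of $\bP^3\times\bP^3$ under multiplication, so they form a variety of degree at most $6+6+20=32$. In both cases the reducible forms are the common zeros of polynomials of degree at most $32$ in the coefficients. By Lemma \ref{lemma_fibre}, one of these polynomials is nonzero at $f$. Its value has degree at most $64<q$ in each of $Y_1,\dots,Y_{n-2}$, so it remains nonzero after the substitution $Y_i=X^{dq^i}$.

The polynomials $C_0(0,y)$ and $C_0(x,0)$ have full degree and nonzero constant term. Hence, in the function field of $C_0$ over $\bar K$, each of $x,y$ has a zero of order $1$ or $2$ at which the other is a unit. For a prime $r\mid d$, it follows that $x^iy^j$ is an $r$-th power only if $r$ divides $i$ and $j$. By Kummer theory, $C_0(x^d,y^d)$ is irreducible over $\bar K$.

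Now Lemma \ref{lemma_count} applies to $f(Y_0^d,\dots,Y_{n-1}^d)$, with $3\le D\le2d$. It shows that $f$ has at least $q^{n-1}/(8d^2)>2$ zeros in $U^d$.
\end{proof}

\section{A determinant approach to $\cC$-planes and $\cH$-planes}

Let $W$ and $W'$ be $n$-dimensional $\F_q$-subspaces of $E$ with bases $b_1,\dots,b_n$ and $b_1',\dots,b_n'$. Define
\begin{equation}\label{eqn_g}
g=g_{W,W'}=Y_0\cdots Y_{n-1}\cdot\det\big(b_1^{q^i},\dots,b_n^{q^i},\,Y_i{b_1'}^{q^i},\dots,Y_i{b_n'}^{q^i}\big)_{0\le i<2n}.
\end{equation}
For $u\in U$, the determinant specializes to a Moore determinant, so
\[
g(u)=0\quad\text{if and only if}\quad W\cap uW'\ne\{0\}.
\]
Multiplying row $n+i$ by $Y_i$, we see that $g$ is a polynomial of degree at most $2$ in each variable. Its constant term is a product of two Moore determinants and is nonzero. Since $\sigma$ permutes the rows in \eqref{eqn_g} cyclically, $g$ is stable. Each term of the determinant is a product of $n$ factors $Y_i^{\pm1}$, so every monomial of $g$ has even total degree. In particular,
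\begin{equation}\label{eqn_axis}
g(Y_0,0,\dots,0)=c_0+c_2Y_0^2\qquad\text{with }c_0c_2\ne0.
\end{equation}
For a polynomial $f$ we write $f^-=f(-Y_0,\dots,-Y_{n-1})$. The following is our key lemma.

\begin{lemma}\label{lemma_key}
Let $\cS$ be a transitive spread of $E$ with $d>1$ and $q\ge768d^6$. Let $W,W'$ be components, possibly equal. Then $g=g_{W,W'}$ has no stable irreducible factor, and one of the following holds.
\begin{enumerate}
\item[(i)] Up to sign, there is at most one $u\in U$ with $W\cap uW'\ne\{0\}$.
\item[(ii)] The order $q$ is odd, and for some divisor $h$ of $n$, $g$ has an irreducible factor $f$ in the variables $Y_0,Y_h,\dots,Y_{n-h}$, of degree one in each, such that $f^{\sigma^h}\sim f^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in U^d$, the subspace $uW'$ is a component by Lemma \ref{lemma_group}, so $g(u)=0$ only if $uW'=W$. Hence $g$ has at most two zeros in $U^d$, and the first claim follows from Lemma \ref{lemma_powers}.

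Let $f$ be an irreducible factor of $g$ that involves $Y_0$. If it has degree two in $Y_0$, it is the only such factor. Suppose that it has degree one in $Y_0$. By \eqref{eqn_axis}, the monomials $1$ and $Y_0$ both occur in $f$. If $q$ is odd, then $f^-$ is a second factor of $g=g^-$, not proportional to $f$. So $ff^-$ divides $g$, and $f$ has degree at most one in each variable. If $q$ is even, then $\partial g=0$ for the derivation $\partial=\sum_iY_i\,\partial/\partial Y_i$. Were $f$ a simple factor, it would divide $\partial f$, and so $\partial f$ would be a scalar multiple of $f$. But $\partial f$ contains $Y_0$ and has no constant term. Hence $f^2$ divides $g$.

In every case, all irreducible factors that involve $Y_0$ have the same set of variables. By stability the same holds for each $Y_i$. These sets therefore form a translation invariant partition of $\Z_n$, that is, the partition into cosets of $h\Z_n$ for some $h\mid n$. Moreover, either $f^{\sigma^h}\sim f$ or (ii) holds.

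Assume that $f^{\sigma^h}\sim f$. If $h<n$, we apply Lemma \ref{lemma_powers} with $(q^h,n/h)$ in place of $(q,n)$, which does not change $U$. It gives more than two zeros of $g$ in $U^d$, a contradiction. So $h=n$, and $g$ is a product of conjugates of $c_0+c_2Y_0^2$ up to a unit. Thus $g(u)=0$ implies $c_0+c_2u^2=0$, and (i) holds.
\end{proof}

\begin{thm}\label{thm_even}
If $q$ is even and \eqref{cond} holds, then every transitive spread of $E$ has type $\cC$.
\end{thm}
\begin{proof}
By Lemma \ref{lemma_group} we may assume that $d>1$. Then (i) of Lemma \ref{lemma_key} holds for any two components. Fix a component $W'$. Taking $W=W'$, we see that the subspaces $uW'$, $u\in U$, form a spread. Any component $W$ meets only one of them nontrivially, and so equals it. Hence $\cS=\{uW':\,u\in U\}$.
\end{proof}

In odd order we first consider a single component.

\begin{lemma}\label{lemma_partial}
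Suppose that $q$ is odd and \eqref{cond} holds. If $W$ is a component of a transitive spread of $E$, then
\begin{equation}\label{eqn_partial}
W\cap uW=\{0\}\qquad\text{for all }u\in U\setminus\{\pm1\}.
\end{equation}
\end{lemma}
\begin{proof}
This holds for $u\in U^d\setminus\{\pm1\}$ by Lemma \ref{lemma_group}, so assume that $d>1$.

First let $n$ be odd. It suffices to exclude case (ii) of Lemma \ref{lemma_key} for $g=g_{W,W}$. Let $o_\pm(f)$ be the order of vanishing of $f$ at $\pm(1,\dots,1)$. If $f$ has degree $D_i$ in $Y_i$, then expanding it in the products $\prod_i(Y_i-1)^{j_i}(Y_i+1)^{D_i-j_i}$ shows that $o_+(f)+o_-(f)\le\sum_iD_i$. The matrix in \eqref{eqn_g} has rank $n$ at both points, so $o_\pm(g)\ge n$. Thus equality holds for $g$, and hence for each of its factors. In case (ii) we have $o_-(f)=o_+(f^-)=o_+(f^{\sigma^h})=o_+(f)$. So $n/h=2o_+(f)$ is even, a contradiction.

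Now let $n$ be even. Suppose that $x,ux\in W$ with $x\ne0$ and $u\in U\setminus\{\pm1\}$. Put $y=(u+1)x$ and $\lambda=(u-1)/(u+1)$, so that $y,\lambda y\in W$ and $\bar\lambda=-\lambda\ne0$. For $a\in\F_q$, the element $u_a=(a+\lambda)/(a-\lambda)$ of $U$ maps $(a-\lambda)y\in W$ into $W$, and $u_a\ne\pm1$ if $a\ne0$. Let $\chi$ be a character of $U$ of order $d$. We apply Theorem \ref{thm_katz} to the characters $z\mapsto\chi^j(z/\bar z)$ of $\F_q(\lambda)^*$, noting that a trivial one contributes $q$. This gives
\[
\#\{a\in\F_q:\,u_a\in U^d\}=\frac1d\sum_{j=0}^{d-1}\sum_{a\in\F_q}\chi^j(u_a)\ge\frac{q-(d-1)(2n-1)\sqrt q}{d}>1,
\]
since $\sqrt q\ge2nd$. So $u_a\in U^d$ for some $a\ne0$, a contradiction.
\end{proof}

\section{Planar functions of the form $x^2-wL(x)^2$}

In this section $q$ is any odd prime power. Fix $\delta\in E^*$ with $\bar\delta=-\delta$, so that $w=\delta^2$ is a nonsquare in $F$. An $n$-dimensional $\F_q$-subspace $W$ of $E$ has a multiple that meets $F\delta$ trivially, so we may assume that
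\begin{equation}\label{eqn_W}
W=\{x+\delta L(x):\,x\in F\},\qquad L(x)=\sum_{j\in\Z_n}l_jx^{q^j}.
\end{equation}
As Feng \cite[Section 3]{feng} observed, \eqref{eqn_partial} says that $x^2-wL(x)^2$ is a planar function. We determine these subspaces by a degree count in the style of R\'edei's lacunary polynomials.

By a {\it form} we mean a polynomial $P$ over $k$ of degree at most one in each of the variables $X_i$, $i\in\Z_n$. We view it as a multihomogeneous form of multidegree $(1,\dots,1)$ on $(\bP^1)^n$, and irreducibility is meant in this sense. Here $\sigma$ raises coefficients to the $q$-th power and sends $X_i$ to $X_{i+1}$, and $P$ is {\it invariant} if $P^\sigma=P$. The form $P$ is determined by
\[
\tilde P=P(X,X^q,\dots,X^{q^{n-1}}),
\]
which we view as a binary form of degree $\theta_n$. For $P\ne0$, let $v_\xi(\tilde P)$ be the multiplicity of $\xi\in\bP^1(k)$ as a root, and put
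\[
\epsilon(P)=\sum_\xi\lfloor v_\xi(\tilde P)/q\rfloor.
\]
These notions are compatible with $GL(2,F)$, where a matrix acts on $X_i$ through its $i$-th conjugate. A {\it pencil} is a two-dimensional $\F_q$-space of invariant forms. It has $q+1$ members up to scalars.

\begin{lemma}\label{lemma_pencil}
Let $P,P'$ be nonzero invariant forms.
\begin{enumerate}
\item Every $v_\xi(\tilde P)$ is $0$ or $1$ modulo $q$. If $P$ is irreducible, then $\epsilon(P)\le2\theta_{n-2}$.
\item If $\tilde P$ and $\tilde P'$ have no common root, then the values of $\epsilon$ on the $q+1$ members of the pencil $\langle P,P'\rangle$ add up to $2\theta_{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P=X_{n-1}A+B$. Then $\tilde P^q=X^{q^n}\tilde A^q+\tilde B^q$, and invariance gives $\tilde P=X\tilde A^q+\tilde B^q$. Consider a point $\xi$, which we may assume to be finite, and put $j=\min(v_\xi(\tilde A),v_\xi(\tilde B))$. Dividing $\tilde P$ by $(X-\xi)^{qj}$ and differentiating, we see that $v_\xi(\tilde P)$ is $qj$ or $qj+1$. Write $A=X_{n-2}A_1+A_0$ and $B=X_{n-2}B_1+B_0$. If $P$ is irreducible, then $\Delta=A_1B_0-A_0B_1=A_1B-AB_1$ is nonzero. It has degree at most $2<q$ in each of $X_0,\dots,X_{n-3}$. So $\tilde\Delta$ is a nonzero binary form of degree $2\theta_{n-2}$ with $v_\xi(\tilde\Delta)\ge j$. This proves (1).

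With $P'=X_{n-1}A'+B'$, the same formulas give
\[
\tilde P^q\tilde P'-\tilde P\tilde P'^q=(X^{q^n}-X)(\tilde A\tilde B'-\tilde A'\tilde B)^q.
\]
The left hand side is the product of the $q+1$ members of the pencil, which are pairwise coprime. On the right, the first factor is a squarefree binary form of degree $q^n+1$, and $\tilde A\tilde B'-\tilde A'\tilde B$ has degree $2\theta_{n-1}$. This proves (2).
\end{proof}

Let $\mathcal D=(l_{j-i}^{q^i})$ be the Dickson matrix of $L$, and put $P_W=\det(\diag(X_i)-\mathcal D)$. This is an invariant form whose coefficients are, up to sign, the principal minors of $\mathcal D$; see \cite{pepe} for the use of these minors in the study of linear sets. Moore's determinant formula gives $\tilde P_W=\prod(X-L(x)/x)$, where $x$ runs over $F^*/\F_q^*$. So the roots of $\tilde P_W$ lie in $F$, and $\xi\in F$ has multiplicity $\theta_j$, where $j=\dim(W\cap F(1+\xi\delta))$.

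We call the nonzero $j\in\Z_n$ with $l_j\ne0$ {\it steps}, and consider the digraph on $\Z_n$ with an arc $i\to i+j$ for each step $j$. If $W$ is not a vector space over a subfield larger than $\F_q$, then the steps generate $\Z_n$ and the digraph is strongly connected. We assume this in the next two lemmas. The first is a form of the known bound $q^{n-1}+1$ on the number of directions of $L$, cf. \cite{bbbss}.

\begin{lemma}\label{lemma_dickson}
We have $\epsilon(P_W)\le\theta_{n-2}$, and $\tilde P_W$ has a simple root.
\end{lemma}
\begin{proof}
Delete row $n-2$ from $\diag(X_i)-\mathcal D$, and let $\mu$ be the maximal minor that omits column $n-1$. It is a form in $X_0,\dots,X_{n-3}$. Take a shortest path from $n-1$ to $n-2$. In $\mu$, the coefficient of the product of the $X_i$ with $i$ off the path is a triangular determinant with nonzero diagonal. So $\mu\ne0$.

Let $\xi$ be a root of multiplicity $\theta_j$, and substitute $X_i=X^{q^i}$ for $i\le n-3$ and $X_{n-1}=\xi^{q^{n-1}}$. If $L(x)=\xi x$, our matrix sends the column $(x^{q^i})_i$ to a column with entries $(X-\xi)^{q^i}x^{q^i}$ for $i\le n-3$ and last entry $0$. There are $j$ independent such columns. Hence every maximal minor vanishes at $\xi$ to order at least $\theta_{j-1}=\lfloor\theta_j/q\rfloor$, and so $\epsilon(P_W)\le\deg\tilde\mu\le\theta_{n-2}$. The number of distinct roots of $\tilde P_W$ is $\theta_n-q\epsilon(P_W)\ge q^{n-1}+1>\theta_n/2$, so one of them is simple.
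\end{proof}

\begin{lemma}\label{lemma_cycle}
Let $H$ be a nonzero subgroup of $\Z_n$. Suppose that the principal minor of $\mathcal D$ on a set $I$ vanishes unless $I$ is a union of cosets of $H$. Then $L(x)=l_ax^{q^a}$ with $\gcd(a,n)=1$.
\end{lemma}
\begin{proof}
The minors of size one give $l_0=0$. Let $c(I)$ be the sum, over the directed cycles with vertex set $I$, of the products of the corresponding entries of $\mathcal D$. Expanding minors by cycle decompositions, we see by induction on $|I|$ that $c(I)=0$ unless $I$ is a union of cosets of $H$.

Let $H'$ be a proper subgroup of $\Z_n$, and take a shortest closed walk that has a step outside $H'$. We claim that all its steps are equal and generate a subgroup containing $H$. By minimality the walk is a cycle. Number its vertices $0,\dots,\ell-1$ in order, so that the arc from the last to the first is a step outside $H'$. An arc from the $i$-th vertex to the $j$-th with $j>i+1$ would give a shorter walk of the same kind. So there is no other cycle on this vertex set $I$, whence $c(I)\ne0$ and $I$ is a union of cosets of $H$. If two consecutive steps were different, exchanging them would give another shortest walk whose vertex set differs from $I$ in exactly one element. This is impossible, and the claim follows.

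Taking $H'=0$, we get a step $a$ such that $H\le\langle a\rangle$ and the order $\ell$ of $a$ is the length of a shortest cycle. Suppose that $\langle a\rangle\ne\Z_n$. Taking $H'=\langle a\rangle$, we get a step $a'\notin\langle a\rangle$ of order $\ell'\ge\ell$ with $H\le\langle a'\rangle$. Starting from $0$, we reach a nonzero element of $H$ after $\ell'/|H|$ steps $a'$, and we return to $0$ after at most $\ell-\ell/|H|$ steps $a$. This closed walk has length at most $\ell'$ and two different steps, contrary to the claim. Hence $\ell=n$. Any other step would give a cycle of length less than $n$, so $a$ is the only step.
\end{proof}

Multiplication by $\delta$ acts on the points $F(1+\xi\delta)$ by $\xi\mapsto1/(w\xi)$. Accordingly, with $w_i=w^{q^i}$, we define
\[
JP=\Big(\prod_iw_iX_i\Big)\,P\Big(\frac1{w_0X_0},\dots,\frac1{w_{n-1}X_{n-1}}\Big).
\]
The operator $J$ preserves invariance and $\epsilon$. Its square is the scalar $\prod_iw_i$, a nonsquare in $\F_q$. So $P$ and $JP$ are independent for every nonzero invariant form $P$. For $h\mid n$, we use the same notions for forms in $X_0,X_h,\dots,X_{n-h}$, with $(q^h,n/h,\sigma^h)$ in place of $(q,n,\sigma)$.

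\begin{lemma}\label{lemma_descent}
Let $P$ be an invariant form with $\epsilon(P)\le\theta_{n-2}$, such that $\tilde P$ has a simple root and has no root in common with $\widetilde{JP}$. Then there are a divisor $h>1$ of $n$ and a $\sigma^h$-invariant form $\pi$ in $X_0,X_h,\dots,X_{n-h}$ such that
\[
\langle P,JP\rangle=\Big\langle\prod_{j=0}^{h-1}\pi^{\sigma^j},\ \prod_{j=0}^{h-1}(J\pi)^{\sigma^j}\Big\rangle.
\]
Moreover, $\tilde\pi$ and $\widetilde{J\pi}$ are coprime, and up to a scalar $\tilde P$ is a product of $\theta_h$ distinct factors $\tilde\pi-\zeta\widetilde{J\pi}$ with $\zeta\in\F_{q^h}$.
\end{lemma}
\begin{proof}
If the other $q-1$ members of $\langle P,JP\rangle$ were irreducible, Lemma \ref{lemma_pencil} would give
\[
2\theta_{n-1}\le2\theta_{n-2}+2(q-1)\theta_{n-2}=2\theta_{n-1}-2.
\]
So some member $\Pi$ is reducible. The variable sets of its irreducible factors form a translation invariant partition of $\Z_n$, so they are the cosets of $h\Z_n$ for some divisor $h>1$ of $n$. The factor $\pi$ that involves $X_0$ can be scaled to be $\sigma^h$-invariant. We may then take $\Pi=\prod_{j<h}\pi^{\sigma^j}$, so that $\tilde\Pi=\tilde\pi^{\theta_h}$. The pencil is spanned by $\Pi$ and $J\Pi$. Hence $\tilde\pi$ and $\widetilde{J\pi}$ are coprime, and $\tilde P=\alpha\tilde\pi^{\theta_h}+\beta(\widetilde{J\pi})^{\theta_h}$ with $\alpha,\beta\in\F_q$. Since $\tilde P$ has a simple root, $\alpha\beta\ne0$. Finally, the equation $\zeta^{\theta_h}=-\beta/\alpha$ has $\theta_h$ distinct solutions in $\F_{q^h}$.
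\end{proof}

\begin{thm}\label{thm_planar}
Let $q$ be odd, and let $W$ be an $n$-dimensional $\F_q$-subspace of $E$ that is not a vector space over a larger subfield. If \eqref{eqn_partial} holds, then $W=\gamma\cdot\{x+\delta'x^{q^a}:\,x\in F\}$ for some $\gamma,\delta'\in E^*$ with $\overline{\delta'}=-\delta'$ and some $a$ prime to $n$.
\end{thm}
\begin{proof}
Take $W$ as in \eqref{eqn_W}. If $y,\lambda y\in W$ with $y\ne0$ and $\lambda\in F^*\delta$, then $u=(1+\lambda)/(1-\lambda)$ violates \eqref{eqn_partial}. So $\tilde P_W$ and $\widetilde{JP_W}$ have no common root. By Lemma \ref{lemma_dickson}, we can apply Lemma \ref{lemma_descent} to $P_W$.

The multiplicities of the roots of each factor $\tilde\pi-\zeta\widetilde{J\pi}$ are $0$ or $1$ modulo $q^h$. This is clear if $h=n$, and follows from Lemma \ref{lemma_pencil} otherwise. On the other hand, $\theta_j\equiv1+q\pmod{q^2}$ for $j\ge2$. Hence all roots of $\tilde P_W$ are simple.

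If $h<n$, a factor $\pi-\zeta J\pi$ thus has only simple roots and $\epsilon=0$. It satisfies the hypotheses of Lemma \ref{lemma_descent} over $\F_{q^h}$, and together with its image under $J$ it spans $\langle\pi,J\pi\rangle$. We repeat the argument until we reach a form $\rho$ in the single variable $X_0$. Let $H\ne0$ be the subgroup that indexes the variables at the preceding stage. Then $P_W$ is a polynomial in the conjugates of $\prod_{i\in H}\rho^{\sigma^i}$ and $\prod_{i\in H}(J\rho)^{\sigma^i}$.

The roots of $\rho$ and $J\rho$ are two points of $\bP^1(F)$ interchanged by $\delta$, so at most one of them is a root of $\tilde P_W$. After multiplying $W$ by a suitable element of $E^*$, we may assume that these points are $0$ and $\infty$ and that $W$ still has the form \eqref{eqn_W}. Now $P_W$ is a polynomial in the monomials $\prod_{i\in j+H}X_i$, and Lemma \ref{lemma_cycle} completes the proof with $\delta'=l_a\delta$.
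\end{proof}

\section{Flag-transitive planes of odd order}

In this section $q$ is odd, $\gcd(a,n)=1$ and $\tau=q^a$. For $\delta\in E^*$ with $\bar\delta=-\delta$, we put $W_\delta=\{x+\delta x^\tau:\,x\in F\}$ and $w=\delta^2$. Then
\[
N(x+\delta x^\tau)=M(x^2),\qquad M(z)=z-wz^\tau,
\]
and $M$ permutes $F$ because $w$ is a nonsquare. For $c\in F^*$ we have
\begin{equation}\label{eqn_scale}
W_\delta=c\,W_{\delta c^{\tau-1}}.
\end{equation}
We use the Kantor-Suetake spreads \cite{kantor_odd,ks} in the following form.

\begin{example}\label{ex_ks}
Let $\phi$ be either extension to $E$ of the automorphism $x\mapsto x^\tau$ of $F$, and take $\eta\in E$ with $N(\eta)=w$. The norm is two-to-one on the nonzero vectors of $W_\delta$ and of $\eta W_{\delta^\phi}$, where it takes the values $M(x^2)$ and $M(wx^2)$ respectively. Hence
\[
\{uW_\delta:\,u\in U\}\cup\{u\eta W_{\delta^\phi}:\,u\in U\}
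\]
is a spread. The map $z\mapsto\eta z^\phi$ interchanges its two $U$-orbits, as one sees from \eqref{eqn_scale} with $c=\delta\delta^\phi$. So the associated plane is flag-transitive.
\end{example}

For $d>1$, Theorem \ref{thm_planar} still allows a transitive spread to be assembled from parts of many different $U$-orbits. The next lemma will exclude this. Let $W=W_\delta$ and $W'=\gamma W_{\delta'}$. Put $\nu=N(\gamma)$, $w'=\delta'^2$ and $M'(z)=\nu(z-w'z^\tau)$.

\begin{lemma}\label{lemma_mix}
The polynomial $g_{W,W'}$ has a stable irreducible factor in each of the following cases:
\begin{enumerate}
\item $\nu=1$ and $\delta'=-\delta$;
\item the map $M^{-1}M'$ is not of the form $z\mapsto cz^{q^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in E$ write $c_i=c^{q^i}$. Take coordinates $x_i,x_i'$ on $k^{2n}$, with subscripts modulo $n$, and let $\Gamma$ be the variety defined by
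\begin{equation}\label{eqn_Gamma}
x_i^2-w_ix_{i+a}^2=\nu_i({x_i'}^2-w_i'{x'}_{\!i+a}^2),\qquad i\in\Z_n.
\end{equation}
Where both sides of all these equations are nonzero, the functions
\[
u_i=\frac{x_i+\delta_ix_{i+a}}{\gamma_i(x_i'+\delta_i'x_{i+a}')},\qquad 0\le i<2n,
\]
satisfy $u_{i+n}=u_i^{-1}$. Their definition is a linear relation between the columns in \eqref{eqn_g}, so $g_{W,W'}(u_0,\dots,u_{n-1})=0$. The map $(x,x')\mapsto u$ commutes with the Frobenius map, which replaces each coordinate by the $q$-th power of the preceding one. It is therefore enough to find a Frobenius invariant irreducible subvariety of $\Gamma$ whose image has dimension $n-1$. In case (1) we take the subvariety $x'=x$, on which $u_i$ determines $x_{i+a}/x_i$.

Consider case (2), and let $t_i$ be the common value in \eqref{eqn_Gamma}. Since $M$ and $M'$ are invertible, $\Gamma$ is given by $x_i^2=\ell_i(t)$ and ${x_i'}^2=\ell_i'(t)$, where the $\ell_i$ and the $\ell_i'$ are two bases of linear forms in $t$. The Dickson matrix of $M^{-1}M'$ expresses the first basis in terms of the second, so no two of these $2n$ forms are proportional. They are thus independent modulo squares, and $\Gamma$ is irreducible of dimension $n$. Let $V$ be the closure of its image. We suppose that $\dim V\le n-2$ and derive a contradiction.

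Write $\gamma_iu_i=\alpha_i+\beta_i$ and $\bar\gamma_iu_i^{-1}=\alpha_i-\beta_i$, so that $\alpha_i^2-\beta_i^2=\nu_i$. Then
\[
x_i=\alpha_ix_i'+\beta_i\delta_i'x_{i+a}',\qquad \delta_ix_{i+a}=\beta_ix_i'+\alpha_i\delta_i'x_{i+a}'.
\]
Neither $\alpha_i$ nor $\beta_i$ vanishes identically on $\Gamma$, since otherwise $\ell_i$ would be proportional to $\ell'_{i+a}$ or to $\ell_i'$. We obtain
\[
\begin{pmatrix}x_{i+a}\\x_{i+a}'\end{pmatrix}=R_i\begin{pmatrix}x_i\\x_i'\end{pmatrix},\qquad
R_i=\frac1{\beta_i}\begin{pmatrix}\alpha_i/\delta_i&-\nu_i/\delta_i\\1/\delta_i'&-\alpha_i/\delta_i'\end{pmatrix}.
\]
The matrix $R_i$ depends only on $u_i$, and its derivative is nonzero. A point of $\Gamma$ above $u$ is determined by $(x_0,x_0')$, which is fixed by $R=R_{(n-1)a}\cdots R_aR_0$. It follows that $\dim V=n-2$ and that $R$ is the identity on $V$. Hence, at a general point of $V$, the $n$ matrices $R^{-1}\partial R/\partial u_i$ span a space of dimension at most two.

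At such a point, regard all the $x_i,x_i'$ as linear forms in $x_0,x_0'$. A direct check shows that, for every value of $u_i$, the matrix $R_i$ is an isometry between the two sides of
\[
Q_i:=x_i^2-\nu_i{x_i'}^2=w_ix_{i+a}^2-\nu_iw_i'{x'}_{\!i+a}^2.
\]
So $R^{-1}\partial R/\partial u_i$ is a nonzero element of the orthogonal Lie algebra of $Q_i$. This algebra is spanned by the product of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and the Gram matrix of $Q_i$. Therefore the $Q_i$ span a space of dimension at most two.

Now $\nu w'\ne w\nu^\tau$, since otherwise $M'(z)=M(\nu z)$. So $Q_{i-a}$ and $Q_i$ span $\langle x_i^2,{x_i'}^2\rangle$, and this space must be the same for all $i$. But $x_a^2$ has a nonzero term in $x_0x_0'$, because $\alpha_0\ne0$. This is the desired contradiction.
\end{proof}

\begin{thm}\label{thm_odd}
Suppose that $q$ is odd and \eqref{cond} holds. Then every transitive spread $\cS$ of $E$ has type $\cC$ or $\cH$, and is isomorphic to one of the spreads in Example \ref{ex_ks}.
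\end{thm}
\begin{proof}
By Lemma \ref{lemma_partial} and Theorem \ref{thm_planar}, we may assume that $W=W_\delta$ is a component. By transitivity, every component $W'$ has the form $\gamma W_{\delta'}$ with the same $a$.

We claim that $M'(z)=M(cz^{q^j})$ for some $c$ and $j$. For $d>1$ this follows from Lemma \ref{lemma_key} and case (2) of Lemma \ref{lemma_mix}. For $d=1$ the spread consists of two $U$-orbits, so the sets of nonzero norms on $W$ and $W'$ are equal or complementary. Thus $M^{-1}M'$ maps the nonzero squares onto the nonzero squares or onto the nonsquares, and the claim follows from Theorem \ref{thm_carlitz}.

Comparing exponents gives $\{0,a\}=\{j,j+a\}$ in $\Z_n$. So either $j=0$, or $n=2$ and $j=1$. In the latter case we rewrite $W'$ as $\gamma\delta'W_{1/\delta'}$, which replaces $M'(z)$ by $M'(z^q)$. Hence we may assume that $j=0$, and then $c=\nu$ and $w'=w\nu^{\tau-1}$. By \eqref{eqn_scale} we can multiply $\nu$ by any nonzero square, so we may assume that $\nu\in\{1,w\}$. It follows that every component is
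\[
uW_{\pm\delta}\qquad\text{or}\qquad u\eta W_{\pm\delta^\tau}
\]
for some $u\in U$, where $N(\eta)=w$. The nonzero norms are the values $M(x^2)$ on components of the first kind and the values $M(wx^2)$ on those of the second kind.

If $d>1$, then no $uW_{-\delta}$ is a component, by Lemma \ref{lemma_key} and case (1) of Lemma \ref{lemma_mix}. So the vectors of norm $M(x^2)$, $x\ne0$, are covered by components from the $U$-orbit of $W$. This orbit partitions those vectors, so it is contained in $\cS$. The same inclusion is clear if $d=1$. As $G$ normalizes $U$ and is transitive on $\cS$, we get $U\le T$. Thus $\cS$ has type $\cC$ or $\cH$, and its second $U$-orbit is that of $\eta W_{\pm\delta^\tau}$. Since $\pm\delta^\tau$ are the two values of $\delta^\phi$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor_main}
Let $\Pi$ be a flag-transitive affine plane of dimension $n\ge2$ over its kernel $\F_q$, with $q\ge(68n)^7$. If $q$ is odd, then $\Pi$ belongs to the Kantor-Suetake family. If $q$ is even, then $\Pi$ is a L\"uneburg plane or comes from a spread of type $\cC$.
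\end{corollary}
\begin{proof}
We have $d\le n\log_2q$ and $\log_2q\le22.3\,q^{1/42}$. So both $768d^6$ and $4n^2d^2$ are at most $768(n\log_2q)^6\le(68n)^6q^{1/7}\le q$. Now apply Theorems \ref{thm_ls}, \ref{thm_even} and \ref{thm_odd}.
\end{proof}

We end with some remarks. Theorem \ref{thm_even} frees the even order results of \cite[Section 5]{feng} from the assumption that the plane has type $\cC$, provided that \eqref{cond} holds. For instance, there is then no flag-transitive affine plane of even order and dimension four. The bound $4n^2d^2$ in \eqref{cond} is needed only for case (ii) of Lemma \ref{lemma_key}, and we do not know how to remove it. The problem of dropping the gcd condition remains open when $q$ is small compared with $d$, for example when $q=2$ and $n=9$.

\begin{thebibliography}{99}

\bibitem{abouzaid}M. Abouzaid, Heights and logarithmic gcd on algebraic curves, Int. J. Number Theory 4 (2008), 177-197.

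\bibitem{be_last}R.D. Baker, C. Culbert, G.L. Ebert, K.E. Mellinger, Odd order flag-transitive affine planes of dimension three over their kernel, Adv. Geom., special issue (2003), S215-S223.

\bibitem{be_2dim}R.D. Baker, G.L. Ebert, Two-dimensional flag-transitive planes revisited, Geom. Dedicata 63 (1996), 1-15.

\bibitem{bbbss}A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme, T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, J. Combin. Theory Ser. A 86 (1999), 187-196.

\bibitem{bombieri}E. Bombieri, On Weil's ``th\'eor\`eme de d\'ecomposition'', Amer. J. Math. 105 (1983), 295-308.

\bibitem{ls}F. Buekenhout, A. Delandtsheer, J. Doyen, P. Kleidman, M. Liebeck, J. Saxl, Linear spaces with flag-transitive automorphism groups, Geom. Dedicata 36 (1990), 89-94.

\bibitem{carlitz}L. Carlitz, A theorem on permutations in a finite field, Proc. Amer. Math. Soc. 11 (1960), 456-459.

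\bibitem{ebert_sur}G.L. Ebert, Partitioning problems and flag-transitive planes, Rend. Circ. Mat. Palermo Ser. II Suppl. 53 (1998), 27-44.

\bibitem{feng}T. Feng, Finite flag-transitive affine planes with a solvable automorphism group, arXiv:1609.07833.

\bibitem{foulser}D.A. Foulser, Solvable flag transitive affine groups, Math. Z. 86 (1964), 191-204.

\bibitem{kantor_odd}W.M. Kantor, Two families of flag-transitive affine planes, Geom. Dedicata 41 (1992), 191-200.

\bibitem{ks}W.M. Kantor, C. Suetake, A note on some flag-transitive affine planes, J. Combin. Theory Ser. A 65 (1994), 307-310.

\bibitem{kw}W.M. Kantor, M.E. Williams, New flag-transitive affine planes of even order, J. Combin. Theory Ser. A 74 (1996), 1-13.

\bibitem{katz}N.M. Katz, An estimate for character sums, J. Amer. Math. Soc. 2 (1989), 197-200.

\bibitem{liebeck}M.W. Liebeck, The classification of finite linear spaces with flag-transitive automorphism groups of affine type, J. Combin. Theory Ser. A 84 (1998), 196-235.

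\bibitem{nz}G.P. Nagy, Y. Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651.

\bibitem{pepe}V. Pepe, On subspaces defining linear sets of maximum rank, arXiv:2403.01551.

\bibitem{suetake}C. Suetake, Flag transitive planes of order $q^n$ with a long cycle $\ell_\infty$ as a collineation, Graphs Combin. 7 (1991), 183-195.

\bibitem{wagner}A. Wagner, On finite affine line transitive planes, Math. Z. 87 (1965), 1-11.

\end{thebibliography}
\end{document}
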